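\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{ass}[thm]{Assumption}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\V}{{\mathbb V}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\D}{{\mathbf D}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Row}{\operatorname{Row}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\Bad}{\operatorname{Bad}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\soc}{\operatorname{soc}}

\begin{document}

\title{Continuous closure of sheaves in every characteristic}
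\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{defn}\label{brenner.defn}
Let $R$ be a finitely generated $\C$-algebra, $X=\spec R$ and
$I=(f_1,\dots,f_r)\subset R$. Brenner's {\it continuous closure} of $I$
\cite{Bre} consists of those $g\in R$ for which the equation
$$
g=\psi_1f_1+\cdots+\psi_rf_r
$$
can be solved in continuous functions $\psi_i$ on $X(\C)$.
\end{defn}

Koll\'ar showed that this notion is algebraic. His main theorem
\cite[Thm.~17]{Kol} applies over fields of characteristic 0. It transforms any
linear system of this kind into one whose solvability can be decided on finite
sets, also after field extensions and flat, seminormal base changes.
He left open whether the theory has a meaning in positive or mixed
characteristic.

The present paper has four goals.
\begin{itemize}
\item We prove Koll\'ar's theorem over every Noetherian scheme and for
arbitrary base changes, and we find the optimal number of steps
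(\ref{main.thm}). For $r$ unknowns it is $\min\{r,\dim X\}$. For ideals in
a polynomial ring it is one less, when $r,\dim X\geq2$.

\item We construct classes of continuous and of H\"older functions in positive
and in mixed characteristic (\ref{classes.exmp}), and show that they all compute
one algebraically defined closure (\ref{cont.cor}).

\item We describe this closure by test rings, which are trees of valuation
rings (\ref{tree.thm}). Trees of depth one give Brenner's axes closure.

\item We show that the closure commutes with every flat map of Noetherian rings
with geometrically reduced fibers (\ref{flat.thm}). We also show that on
excellent normal rings it contains the tight closure (\ref{tight.thm}). This
answers two questions of Brenner and Steinbuch \cite{BS}, who had treated ideals
primary to a maximal ideal over $\C$.
\end{itemize}

One change to Koll\'ar's definitions is unavoidable in characteristic $p$:
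purely inseparable functions must be allowed (\ref{insep.say}). His definition,
read literally, gives a smaller closure there, and we do not study it.

Our basic tool is the Zariski version of an operation due to Glaeser
\cite{Gla,BMP}. Fefferman and Koll\'ar \cite{FK} apply it to continuous
solutions of real equations, and prove that it stops after $2r+1$ steps.
Klartag and Zobin \cite{KZ} give sharp estimates of this type for the $C^1$
extension problem. Epstein and Hochster \cite{EH} proved that the continuous
closure and the axes closure agree in the locally factorial two-dimensional
case, and that they can differ in dimension 3. The language of descent
problems, the form of the axioms (\ref{axioms}) and the pattern of the induction
in (\ref{select.prop}) come from \cite{Kol}.

\subsection*{Descent problems}{\ }

Schemes called $X,Y,Z,W$ are Noetherian and separated.

\begin{defn}[{\cite[Defs.~2--3]{Kol}}]\label{scion.defn}
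A {\it descent problem} $\D=(\pi:Y\to X,\ f:E\to F)$ consists of a proper
morphism $\pi$ with $Y$ reduced, locally free sheaves $E$ on $X$ and $F$ on $Y$,
and a map $f:\pi^*E\to F$. We omit pull-backs of $E$ from the notation, and
$r\geq1$ denotes the largest rank of $E$. The rank of $F$ may vary from one
connected component to another. A {\it scion} of $\D$ is the result of a finite
sequence of the following operations.
\begin{enumerate}
\item Pull back along a proper morphism $\rho_1:Y_1\to Y$.
\item Given proper morphisms $\rho_1,\dots,\rho_m:Y_1\to Y$ over $X$, pass to
$(\rho_i^*f):E\to\bigoplus_i\rho_i^*F$.
\item If $f$ factors as $E\to F'\stackrel{\iota}{\to}F$, with $F'$ locally free
and $\iota$ injective on the fibers over a dense open set, pass to $E\to F'$.
\end{enumerate}
The composite of the maps $\rho_1$ is the {\it structure map} of the scion. We
call the number of times (3) is used its {\it height}. A section $\phi$ of $F$
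is {\it restricted} to a scion by pulling it back in (1--2) and solving
$\iota(\phi')=\phi$ in (3). The last step is not always possible.

For the problem we start with, we assume that $\pi$ is surjective. This is
achieved by replacing $X$ with $\pi(Y)$.
\end{defn}

\begin{defn}[Rows and hulls]\label{hull.defn}
Set $\V(E)=\spec_X\Sym E$; its points are the linear forms on the fibers of $E$.
For $\xi\in\V(F)$ we call $\xi f\in\V(E)$ a {\it row} of $\D$. The rows form a
constructible cone $\Row(\D)$.

A subset $L\subset\V(E)$ is {\it linear} if its geometric fibers $L_x$ are vector
subspaces. By Galois descent, $L_x$ is then defined over the perfect closure of
the residue field of $x$. The fiberwise span of a constructible cone is
constructible, being the image of a fiber power under addition. Define
$$
L^0=\Span\Row(\D),\qquad L^{i+1}=\Span\overline{L^i}.
$$
We see in (\ref{count.lem}) that this sequence becomes constant. Its final
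value $L^\infty$, the {\it hull}, is the smallest closed linear set that contains
the rows.

We use two facts repeatedly.
\begin{enumerate}
\item The closure of a constructible set consists of the specializations of its
points. Hence the $L^i$ commute with flat base change.
\item Let $L$ be linear and $\spec V\to X$ a morphism, where $V$ is a valuation
ring with perfect fraction field and generic point $\eta$. Then
$L_\eta\cap E_V^*$ is saturated in $E_V^*$, so it is a direct summand of rank
$\dim L_\eta$. Its reduction is a subspace of the same dimension contained in
$\overline L$.
\end{enumerate}
\end{defn}

\begin{say}[The standard scions]\label{standard.say}
Let $S\D$ be obtained by applying (\ref{scion.defn}.2) to the projections of the
reduced $(r+1)$-fold fiber product of $Y$ over $X$. Its rows are the sums of
$r+1$ rows of $\D$, so $\Row(S\D)=\Span\Row(\D)$.

Next let $Y_j^0\subset Y$ be the reduced locus where $f$ has rank $j$. The image
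of $f$ defines an embedding of $Y^0_j$ into the Grassmann bundle
$\Gr_j(\pi^*E)$ of rank $j$ quotients. Let $Y_j$ be its closure and $Q$ the
universal quotient. Since $Y_j$ is reduced, $f$ factors on it as $E\to Q\to F$.
Applying (\ref{scion.defn}.1) and (\ref{scion.defn}.3) gives a scion
$$
N\D=\bigl(\textstyle\coprod_jY_j\to X,\ E\twoheadrightarrow Q\bigr).
$$
The map $\V(Q)\to\V(E)$ is proper, and the dense subset lying over
$\coprod Y_j^0$ maps onto $\Row(\D)$. Thus $\Row(N\D)=\overline{\Row(\D)}$.

Set $\D^0=S\D$ and $\D^{i+1}=SN\D^i$. Then $\D^i$ is a scion of height $i$ with
surjective structure map, and $\Row(\D^i)=L^i$.
\end{say}

Call an integer $n$ {\it sufficient} for $\D$ if $n\geq\min\{r,\dim X\}$, or if
$Y=X$ is normal, $n\geq1$ and $n\geq\min\{r,\dim X\}-1$.

\begin{lem}\label{count.lem}
For $i\geq1$ let $\Sigma_i\subset X$ be the set of points over which
$\overline{L^{i-1}}$ is not linear. If $x\in\Sigma_i$, then
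$$
\dim L^i_x\geq i+1\quad\mbox{and}\quad\dim\cO_{X,x}\geq i.
$$
If $Y=X$ is normal, both bounds increase by $1$. For sufficient $n$ the set
$L^n$ is closed, and if $n\geq1$ then $\Sigma_n$ is a finite set of closed points.
\end{lem}

Proof. Let $i=1$. A nonlinear cone spans a space of dimension at least 2.
Taking closure adds nothing to $L^0$ over a generic point of $X$. This gives the
two bounds.

If $Y=X$ is normal, we may assume it irreducible. Then so is $\V(F)$, hence
$\overline{L^0}$ is the image of $\V(Q)|_{Y_j}$, where $j$ is the generic rank of
$f$. The map $Y_j\to X$ is proper and birational. By Zariski's main theorem,
$\overline{L^0}_x$ is the union of a connected, closed family of $j$-planes, with
a single member if $\dim\cO_{X,x}\leq1$. If the family spans a space of dimension
at most 2, then it has one member or consists of all lines in a plane. In both
cases the union is linear. This gives the improved bounds for $i=1$.

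Now let $x\in\Sigma_{i+1}$. There is an $\ell\in\overline{L^i}\setminus L^i$
over $x$. It is a specialization of some $\ell'\in L^i$, lying over a point $x'$.
We have $x'\neq x$, since $L^i$ meets each fiber in a closed set. We have
$\ell'\notin\overline{L^{i-1}}$, since that set is closed and contained in $L^i$.
So $x'\in\Sigma_i$ and $\dim\cO_{X,x}>\dim\cO_{X,x'}$. By (\ref{hull.defn}.2),
$\overline{L^i}_x$ contains a subspace of dimension $\dim L^i_{x'}$. As
$\overline{L^i}_x$ is not linear, it is larger than this subspace. Hence
$\dim L_x^{i+1}>\dim L^i_{x'}$, and the bounds follow by induction.

If $n\geq1$ is sufficient, the bounds show that every point of $\Sigma_n$ is
closed. Being the image of $L^n\setminus\overline{L^{n-1}}$, the set $\Sigma_n$ is
constructible, hence finite. So $L^n$ is the union of $\overline{L^{n-1}}$ and
finitely many closed fibers. If $0$ is sufficient, then $X$ is finite and
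discrete, and $L^0$ is closed. \qed

\begin{defn}[Continuous closure]\label{closure.defn}
Let $R$ be a Noetherian ring, $f:E\to F$ a map of finitely generated projective
modules and $J=\im f$. This is a descent problem $\D_J$ with $X=\spec R$ and
$Y=X_{\rm red}$.

For $\phi\in F$ let $\hat L^i\subset\V(E)\times\A^1$ be the sets attached to
$(f,\phi):E\oplus R\to F$. We read a point $(\ell,\lambda)$ as the equation
$\ell(\psi)=\lambda$, and call it {\it vertical} if $\ell=0\neq\lambda$. Let
$\Bad(\phi)\subset X$ be the closed set over which $\hat L^\infty$ contains
$(0,1)$. It commutes with flat base change. The {\it continuous closure} of $J$ is
$$
J^C=\{\phi\in F:\Bad(\phi)=\emptyset\}.
$$
Thus $\phi\in J^C$ iff the rows of $(f,\phi)$ lie in some closed linear set
without vertical vectors. We call such a set a {\it certificate} for $\phi$.
Two remarks will be useful.
\begin{enumerate}
\item Let $n$ be sufficient for $\D_J$. Then $\phi\in J^C$ iff $\hat L^n$ has no
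vertical vectors. Indeed, in that case the fibers of $\hat L^n$ have dimension at
most $r$, so the proof of (\ref{count.lem}) shows that $\hat L^n$ is closed.
\item A closed cone $C\subset\V(E)\times\A^m$ without vertical vectors is finite
over $\V(E)$. Indeed, each coordinate $\lambda$ of $\A^m$ is nilpotent modulo $E$
and the homogeneous ideal of $C$. So it satisfies an equation
$\lambda^s+c_1\lambda^{s-1}+\dots+c_s=0$ on $C$, with $c_i\in\Sym^iE$.
\end{enumerate}
\end{defn}

\begin{lem}\label{local.lem}
If $u\in R$ vanishes on $\Bad(\phi)$, then $u^m\phi\in J^C$ for $m\gg0$.
\end{lem}

Proof. Over $R[1/u]$ the hull satisfies an equation as in
(\ref{closure.defn}.2). For large $m$, the function $\lambda'=u^m\lambda$
satisfies a monic equation whose other coefficients lie in $u\Sym E$. Let $C$ be
the set of all $(\ell,u^m\lambda)$ with $(\ell,\lambda)\in\hat L^\infty$ over
$(u\neq0)$, together with all $(\ell,0)$ over $(u=0)$. The monic equation shows
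that $C$ is closed. It is a certificate for $u^m\phi$. \qed

\subsection*{Classes of continuous functions}{\ }

\begin{ass}\label{axioms}
Fix a Noetherian ring $\Lambda$ and a family $\Omega$ of $\Lambda$-algebras.
Each $A\in\Omega$ is a valuation ring with algebraically closed fraction field,
possibly a field. For $Z$ of finite type over $\Lambda$ set
$Z(\Omega)=\coprod_AZ(A)$. A {\it function} on $Z$ is a collection of maps
$Z(A)\to A$. A point of $Z(\Omega)$ lies {\it generically} in a subset of $Z$ if
its generic point does. By the valuative criterion, proper surjections are
surjective on $\Omega$-points.

A class of functions $C^*$ is {\it admissible over $X$} if the following hold.
\begin{enumerate}
\item The $C^*(Z)$ form Zariski sheaves of rings that contain the regular
functions and are preserved by pull-back.
\item (Density) If $\psi\in C^*(Z)$ vanishes at all points that lie generically
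in a dense open set, then $\psi=0$.
\item (Descent) If $Z_1\to Z_2$ is a proper surjection, then a function on $Z_2$
whose pull-back is in $C^*(Z_1)$ is in $C^*(Z_2)$.
\item (Extension) For $E$ locally free on $X$ and $Z\subset X$ closed,
$C^*(X,E)\to C^*(Z,E)$ is onto.
\item (Splitting) For such $E$, the universal quotient $E\to Q$ on $\Gr_j(E)$ has
a $C^*$-splitting.
\end{enumerate}
By (2), the restriction of a $C^*$-section to a scion is unique if it exists.
\end{ass}

\begin{exmp}\label{classes.exmp}
(1) The classes of \cite[Exmp.~8]{Kol} are admissible, by \cite[7--9]{Kol}. These
are the continuous and the locally H\"older functions over $\C$, and the
continuous semialgebraic functions in characteristic 0.

(2) {\it Any field.} Let $\Lambda=k$ be a field and let $\Omega$ consist of one
algebraically closed field $K\supset k$ with a nontrivial non-archimedean
absolute value. Put $d(a,b)=|a-b|$.

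(3) {\it Mixed characteristic.} Let $\Lambda=\Z_p$ and let $A_\infty$ be the tilt
of $\cO_{\C_p}$. This is a valuation ring of characteristic $p$ with
algebraically closed fraction field. For a suitable $t$ there is an isomorphism
$A_\infty/t\cong\cO_{\C_p}/p$ that respects absolute values
\cite[Sec.~3]{Sch}.

For $0\leq j<\infty$ let $A_j$ be $\cO_{\C_p}$ with its absolute value raised to
the power $p^j$. Frobenius gives an identification $A_j/p=A_\infty/t^{p^j}$. Take
$\Omega=\{A_j:0\leq j\leq\infty\}$. Put $d(a,b)=|a-b|$ within each $A_j$, and
$$
d(a,b)=\max\bigl\{|p|_i,\ |\bar a-\bar b|\bigr\}
\quad\mbox{for $a\in A_i$, $b\in A_j$, $i<j$,}
$$
where the bars denote images in $A_i/p$. This is an ultrametric on $\coprod A_j$.
In effect $p$ has become a variable that tends to $0$.

In cases (2--3), an embedding $Z\subset\A^N$ makes $Z(\Omega)$ an ultrametric
space. Let $C^0(Z)$, resp.\ $C^h(Z)$, consist of the functions that are bounded
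and uniformly continuous, resp.\ bounded and H\"older, on every bounded subset.
\end{exmp}

\begin{say}[Reformulation with sequences]\label{ultra.say}
The following description of $C^0$ and $C^h$ is intrinsic, and serves as the
definition for non-affine $Z$. Fix a nonprincipal ultrafilter on the natural
numbers. Statements about sequences are meant for almost all indices.

A sequence $z_m\in Z(A_{j_m})$ is a point of $Z$ with values in the ultraproduct
of the $A_{j_m}$; in case (2) all these rings are $K$. The bounded elements of the
ultraproduct form a valuation ring $\cO$ with algebraically closed fraction field.
The sequence is {\it bounded} if it lies in $Z(\cO)$.

A {\it scale} is either the set of all nonnegative infinitesimals, or the set
$$
\{\delta\geq0:\delta\leq\epsilon^\alpha\mbox{ for some real }\alpha>0\}
$$
for a fixed infinitesimal $\epsilon>0$. The elements with absolute value in a given
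scale form a nonzero prime $P\subset\cO$. In case (3), if $p\in P$, then $\cO/P$ is
identified with the corresponding quotient of the ultrapower of $A_\infty$. So it
does not depend on the $j_m$. Two bounded sequences are {\it congruent} at this
scale if they give the same point of $Z(\cO/P)$. For $Z\subset\A^N$ this says that
their distance lies in the scale.

A function is in $C^0$ iff it preserves bounded sequences and congruence at the
largest scale. It is in $C^h$ iff it does so at every scale. For the nontrivial
implication, suppose that $\psi$ is bounded but not H\"older on a bounded set.
Choose points there with $d(\psi z_m,\psi z'_m)>m\,d(z_m,z'_m)^{1/m}$. Then $\psi$
does not preserve congruence at the scale of $\epsilon=d(z_m,z_m')$.
\end{say}

\begin{prop}\label{admissible.prop}
In cases (\ref{classes.exmp}.2--3), the classes $C^0$ and $C^h$ are admissible
over every affine $X$.
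\end{prop}

Proof. Axiom (1) holds because the rings $\cO$ are local, so that two congruent
sequences lie in a common member of any open cover. The next two axioms rest on
a lifting property.
\medskip

{\it Claim \ref{admissible.prop}.1.} Let $U\subset Z$ be open and dense. Every
$\bar z\in Z(\cO/P)$ is the reduction of a bounded sequence whose terms lie
generically in $U$.
\medskip

We may assume that $Z\subset\A^N$ is integral. In case (3) we first make the
characteristics of $\cO$ and $Z$ agree. If $Z$ has characteristic $p$, then
$p\in P$ and we take $j_m=\infty$. If $Z$ has characteristic 0 and $\cO$ does not,
we take finite $j_m$ that grow so fast that $p\in P$.

Put $V=\cO_P$. Both $Z$ and $\spec V$ are flat over the image of $\Lambda$ in
$\cO_Z$. Hence the generic point of any component of $Z\times_\Lambda\spec V$
through $\bar z$ lies over the generic points of both factors. So, over some
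valuation ring dominating $V$, the point $\bar z$ has a lift that lies
generically in $U$. A nontrivially valued, algebraically closed field is
existentially closed in each valued extension field \cite{Rob}. Therefore such a
lift exists over $V$. Its coordinates are in $\cO$, since $PV=P$. This proves the
claim.

Apply the claim to a constant sequence. It shows that the points lying generically
in $U$ are metrically dense, which gives (2).

For (3), let $g:Z_1\to Z_2$ be a proper surjection with $\psi g\in C^*(Z_1)$.
Bounded sequences in $Z_2$ lift to bounded sequences in $Z_1$, so $\psi$ preserves
boundedness. Let $z\equiv z'$ in $Z_2$, with lifts $w,w'$. Then $(w,w')$ gives a
point of $(Z_1\times_{Z_2}Z_1)(\cO/P)$, which lifts to a bounded sequence $(u,u')$
by the claim. Thus
$$
\psi(z)=\psi g(w)\equiv\psi g(u)=\psi g(u')\equiv\psi g(w')=\psi(z').
$$

As $X$ is affine, $E$ is a summand of a free sheaf. So it is enough to check (4)
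and (5) for free $E$.

For (4), let $X\subset\A^N$ and $\psi\in C^*(Z)$. Let $\delta(x)$ be the distance
from $x$ to the closed set $Z(\Omega)$. Put $\rho_k=2^{-2^k}$ for $k\in\Z$, and
choose a point of $Z(\Omega)$ in each ball of radius $\rho_k$ that meets it. If
$\rho_{k+1}\leq\delta(x)<\rho_k$, let $z(x)$ be the point chosen in the ball of
radius $\rho_k$ around $x$. If $\delta(x)=0$ let $z(x)=x$. Then
$d(x,z(x))\leq\delta(x)^{1/2}$. Define $\tilde\psi(x)=\psi(z(x))$ if $\delta(x)<1$,
and $\tilde\psi(x)=0$ otherwise.

In case (3) the value $a=\psi(z(x))$ may lie in the wrong ring. For each $a$ fix
elements $a^{(j)}\in A_j$, one of which is $a$, with
$d(a^{(j)},a^{(\infty)})\leq|p|_j$. For $x\in X(A_j)$ use the value $a^{(j)}$. If
$x\in X(A_j)$ and $x'\in X(A_{j'})$, then $d(a^{(j)},a^{(j')})\leq d(x,x')$.

Clearly $\tilde\psi$ preserves boundedness. Let $x\equiv x'$ at some scale. If
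$\delta(x)$ lies in the scale, then $z(x)\equiv x\equiv x'\equiv z(x')$, and so
$\tilde\psi(x)\equiv\tilde\psi(x')$. Otherwise $d(x,x')<\delta(x)$. Then
$\delta(x')=\delta(x)$, and $z(x')=z(x)$ if these are defined, so the same
conclusion holds.

For (5), order the Pl\"ucker coordinates. At each point take the first one of
maximal absolute value, and split $E\to Q$ by the corresponding coordinate
subspace. This splitting is regular on the corresponding chart, and the point has
coordinates of absolute value at most 1 in that chart. By the ultrametric
inequality, congruent sequences select the same chart. So the splitting is in
$C^h\subset C^0$. \qed

\begin{say}[Inseparable functions]\label{insep.say}
Koll\'ar also requires that a rational function in $C^*$ be regular on the
seminormalization \cite[7.4]{Kol}. In characteristic $p$ this contradicts descent.

To see this, take $R=k[x,y,z]/(x^p-y^pz)$, with normalization $k[y,u]$, where
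$u=x/y$ and $u^p=z$. The normalization is bijective on geometric points, so
$u\in C^*$. But $u$ is not regular on the seminormalization, because its value at
the generic point of the line $(x=y=0)$ is not in $k(z)$. Thus $x$ is a
continuous multiple of $y$, although the literal definition \cite[Def.~6]{Kol}
would exclude it from the closure of $(y)$.

We therefore use {\it weakly regular} functions and sections. These are the
functions on geometric points whose graph is closed and finite over the base.
By descent they belong to every admissible class. For varieties in characteristic
0 they are exactly the regular functions on the seminormalization.
\end{say}

\subsection*{Finitely determined descent problems}{\ }

\begin{defn}\label{findet.defn}
A section $\phi\in C^*(Y,F)$ {\it passes the finite set test} if the following
holds. For all $y_1,\dots,y_m\in Y(A)$ over the same $x\in X(A)$, the equations
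$f_{y_i}(e)=\phi(y_i)$ have a common solution $e$ over the fraction field of $A$.
The problem $\D$ is {\it finitely determined} if each such $\phi$ equals $f(\psi)$
for some $\psi\in C^*(X,E)$. For the classes (\ref{classes.exmp}.1) this is the
notion of \cite[Def.~10]{Kol}.

We call $\D$ {\it stable} if $\Row(\D)$ is linear and there is a morphism
$W\to\V(F)$ such that $W\to\V(E)$ is proper with image $\Row(\D)$. This condition
does not involve any class of functions. It is preserved by every base change
$X'\to X$, where we always give $Y\times_XX'$ its reduced structure.
\end{defn}

The next lemma compares (\ref{closure.defn}) with scions.

\begin{lem}\label{restrict.lem}
Use the notation of (\ref{closure.defn}).
\begin{enumerate}
\item If $\hat L^i$ has no vertical vectors, then $\phi$ has a weakly regular
restriction to every scion of $\D_J$ of height at most $i$. These restrictions
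pass the finite set test.
\item $\phi\in J^C$ iff $\phi$ has a weakly regular restriction to every scion of
$\D_J$.
\end{enumerate}
\end{lem}

Proof. (1) We show inductively that, on a scion of height $h\leq i$, the
restriction $\phi_s$ exists and the rows of $(f_s,\phi_s)$ lie in $\hat L^h$. The
finite set test then follows by linear algebra. Operations
(\ref{scion.defn}.1--2) clearly preserve the statement.

Consider (\ref{scion.defn}.3), with $h<i$. The cone $\overline{\hat L^h}$ lies in
the linear set $\hat L^i$. By (\ref{closure.defn}.2) it is the graph of a weakly
regular function $\lambda$ on a closed set $C\subset\V(E)$. The map
$\V(F')\to\V(E)$ lands in $C$, since it does so on a dense open set. Because
$\hat L^i$ is linear without vertical vectors, the pull-back of $\lambda$ is linear
on the fibers of $\V(F')$. So it is a weakly regular section $\phi'$ of $F'$. For
the same reason $\iota(\phi')=\phi_s$. The new rows lie in
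$\overline{\hat L^h}\subset\hat L^{h+1}$.

(2) One direction follows from (1). For the other, suppose that $\hat L^h$ is
contained in the set of rows of $(f_s,\phi_s)$ on $\D^h$, as holds for $h=0$. The
corresponding set for $N\D^h$ contains these rows. It is closed and has no
vertical vectors, because $E\to Q$ is onto. Hence $\hat L^h$ has no vertical
vectors, and the supposition holds for $h+1$. \qed
\medskip

Thus $J^C$ is given by Koll\'ar's definition, with weakly regular sections in
place of sections on seminormalizations. In characteristic 0, his closure is ours
computed on the seminormalization of $X$.

\subsection*{The main theorem and its consequences}{\ }

\begin{thm}\label{main.thm}
Let $\D=(Y\to X,\ E\to F)$ be a descent problem over a Noetherian scheme $X$. Let
$n$ be sufficient for $\D$, for instance $n=\min\{r,\dim X\}$.
\begin{enumerate}
\item The scion $\D^n$, which has height $n$ and surjective structure map, is
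stable.
\item For every morphism $X'\to X$ and every class $C^*$ that is admissible over
$X'$, the pull-back of $\D^n$ to $X'$ is finitely determined.
\item The height is optimal. Let $k$ be a field, $r,d\geq1$, and let $C^*$ be one
of the classes (\ref{classes.exmp}.1--2) over $k$. There is an $r$-generated ideal
in a reduced affine $k$-algebra of dimension $d$ for which every finitely
determined scion with surjective structure map has height at least $\min\{r,d\}$.
For $r,d\geq2$, there is an $r$-generated ideal in $k[z_1,\dots,z_d]$ for which
every such scion has height at least $\min\{r,d\}-1$.
\end{enumerate}
\end{thm}

The proof is in the last section. We first draw consequences, which do not use
part (3).

\begin{cor}\label{cont.cor}
Use the notation of (\ref{closure.defn}), with $R$ finitely generated over
$\Lambda$.
\begin{enumerate}
\item In cases (\ref{classes.exmp}.1--2), $\phi\in J^C$ iff $f(\psi)=\phi$ has a
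solution in the given class.
\item In case (\ref{classes.exmp}.3), there is a solution in the given class iff
$u\phi\in J^C$ for some $u\in1+pR$.
\end{enumerate}
In cases (\ref{classes.exmp}.2--3), if there is a solution that is merely
continuous, then there is one in $C^h$.
\end{cor}

In particular, (\ref{closure.defn}) agrees with (\ref{brenner.defn}) over $\C$.
\medskip

Proof. Let $\phi\in J^C$. By (\ref{restrict.lem}), its restriction to $\D^n$
passes the finite set test, so it comes from some $\psi\in C^*(X,E)$. The structure
map is surjective, so $f(\psi)=\phi$. In case (3), every $u\in1+pR$ has unit values
and $1/u\in C^h$. So it is enough that $u\phi\in J^C$.

Conversely, let $\psi$ be a solution. The function $\ell(\psi)-\lambda$ vanishes on
the rows. Its vanishing at the points that lie generically in a constructible cone
passes to the span by linearity, and to the closure by density. For a merely
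continuous $\psi$ we use the metric density given by (\ref{admissible.prop}.1).
So the function vanishes on $\hat L^\infty$, and $\Bad(\phi)$ has no
$\Omega$-points.

Over a field this gives $\Bad(\phi)=\emptyset$. In case (3) it shows that
$\Bad(\phi)$ misses $(p=0)$. Then some $u\in1+pR$ vanishes on $\Bad(\phi)$, and
(\ref{local.lem}) applies. \qed

\begin{defn}[Tree rings]
A {\it tree ring} of depth 0 is a perfect field. Let $T_1,\dots,T_m$ be tree rings
of depth at most $n$, with residue fields $K_j$. Let $V_j$ be valuation rings of the
$K_j$, possibly trivial, all having the same perfect residue field $K$. Then
$$
T=\bigl\{(a_j)\in\textstyle\prod_jT_j:\ \bar a_j\in V_j
\mbox{ and all the $\bar a_j$ have the same image in }K\bigr\}
$$
is a tree ring of depth at most $n+1$. It is local with residue field $K$. For
example, the complete ring of axes $\C[[x_1,\dots,x_m]]/(x_ix_j:i\neq j)$ has
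depth 1.
\end{defn}

\begin{thm}\label{tree.thm}
Let $R$ be a Noetherian ring and $n$ sufficient for $\D_J$. Then $\phi\in J^C$ iff
$\phi\in\im(f\otimes T)$ for every homomorphism from $R$ to a tree ring $T$ of
depth at most $n$. In particular, $J^C$ is a submodule that contains $J$, depends
only on $J\subset F$, and is mapped into the closure by every base change.
\end{thm}

Proof. By (\ref{closure.defn}.1), it is enough to prove the following two
statements for all $n$.

(a) {\it Let $T$ have depth at most $n$ and residue field $K$. If $e\in E_K$
satisfies the equations in $\hat L^n(K)$, then $e$ lifts to a solution
$\psi\in E_T$ of $f(\psi)=\phi$.}

Such an $e$ exists if $\hat L^n$ has no vertical vectors. The case $n=0$ is clear.
For the inductive step, (\ref{hull.defn}.2) shows that $\hat L^{n-1}(K_j)$ meets the
lattice over $V_j$ in a direct summand whose reduction lies in $\hat L^n(K)$. So
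$(e,-1)$ lifts to a vector over $V_j$ that is orthogonal to this summand. After
scaling by a unit, the lift has the form $(e_j,-1)$. By induction $e_j$ lifts to a
solution over $T_j$, and these solutions glue.

(b) {\it Let $K$ be algebraically closed and $(\ell,\lambda)\in\hat L^n(K)$. Then
the underlying map $R\to K$ lifts to a tree ring $T$ of depth at most $n$ with
residue field $K$, such that every solution over $T$ satisfies
$\ell(\bar\psi)=\lambda$.}

For a vertical vector this says that there is no solution. If $n=0$ take $T=K$.
Otherwise write $(\ell,\lambda)$ as a nonempty sum of $K$-points $v_j$ of
$\overline{\hat L^{n-1}}$.

Each $v_j$ is a homomorphism $B_j\to K$, where $B_j$ is the coordinate ring of an
irreducible component of $\overline{\hat L^{n-1}}$. Adjoin variables to $B_j$ to
make the map surjective. Then extend it to a $K$-valued place of the algebraic
closure $K_j$ of the fraction field. We get a valuation ring $V_j\subset K_j$ with
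residue field $K$, and a $V_j$-point with reduction $v_j$ and generic point in
$\hat L^{n-1}$. Apply induction to these generic points and glue the resulting
$T_j$. A solution over $T$ satisfies each of the equations $v_j$ at the closed
point, hence also their sum. \qed
\medskip

For an affine $\C$-algebra, depth 1 gives exactly the axes closure. Indeed,
complete rings of axes have depth 1. Conversely, if $\hat L^1$ has a vertical
vector, then it has one over a $\C$-point. By curve selection we may then take
$V_j=\C[[t]]$ in (b), and the resulting complete ring of axes is a test ring for
the axes closure \cite[Sec.~4]{EH}. Hence, on a normal affine $\C$-algebra, the two
closures agree in dimension 2, and for 2-generated ideals in any dimension.

\begin{thm}\label{flat.thm}
Let $R\to R'$ be a flat homomorphism of Noetherian rings with geometrically reduced
fibers. Then $(J\otimes R')^C=J^C\otimes R'$ in $F\otimes R'$.
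\end{thm}

This covers localizations, separable field extensions and completions of excellent
rings. The corresponding result \cite[Cor.~21]{Kol}, where closures are taken in
the seminormalization, needs characteristic 0 and seminormal fibers. Flatness alone
is not enough. The ideal $(s,t)\subset\C[s,t]$ is closed, but it extends to
$(x^3,y^3)\subset\C[x,y]$, whose closure contains $x^2y^2$.
\medskip

Proof. The inclusion $\supset$ is part of (\ref{tree.thm}). For localizations,
equality follows from (\ref{local.lem}).

In general put $M=F/J^C$, and suppose that the submodule
$(J\otimes R')^C/(J^C\otimes R')$ of $M\otimes R'$ has an associated prime $\fq$.
Let $\fp=\fq\cap R$. By \cite[Thm.~23.2]{Mat}, $\fq$ is associated to $R'/\fp R'$.
After localizing at $\fp$ and $\fq$ we thus have $\fp R'=\fq$, and the residue
field extension $\kappa'/\kappa$ is separable.

Our submodule meets $\soc(M\otimes R')=\soc(M)\otimes_\kappa\kappa'$. So there is an
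element
$$
\phi=\textstyle\sum_{a=1}^ms_a\phi_a\in(J\otimes R')^C,\qquad m\geq1,
$$
where $\phi_a\in F\setminus J^C$, $\fp\phi_a\subset J^C$, and the $s_a\in R'$ have
residues that are linearly independent over $\kappa$.

Let $H\subset\V(E)\times\A^m$ be the hull of $(f,\phi_1,\dots,\phi_m)$. We claim
that it has no vertical vectors $(0,w)$ with $w\neq0$. Away from the closed point,
each $\phi_a$ has a certificate. Its preimage under $(\ell,w)\mapsto(\ell,w_a)$ is
closed, linear and contains the rows, hence it contains $H$. So $w_a=0$ there.

In the same way, the preimage of a certificate for $\phi$ under
$(\ell,w)\mapsto(\ell,\sum s_aw_a)$ contains the hull over $R'$, which is the
pull-back of $H$. So the vertical vectors over the closed point satisfy
$\sum\bar s_aw_a=0$. They form a subspace defined over the perfect closure of
$\kappa$. By separability the $\bar s_a$ stay linearly independent over that field.
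So the subspace is zero, which proves the claim.

By (\ref{closure.defn}.2), $H$ is finite over $\V(E)$. Its image under
$(\ell,w)\mapsto(\ell,w_1)$ is therefore closed, and is a certificate for
$\phi_1$. This contradicts $\phi_1\notin J^C$. \qed
\medskip

Brenner and Steinbuch ask whether, on normal rings, tight closure lies in the
continuous closure over $\C$, and whether it satisfies an algebraic
characterization of that closure in characteristic $p$ \cite[final remarks]{BS}.
With the convention of (\ref{insep.say}), both answers are positive.

\begin{thm}\label{tight.thm}
Let $I\subset R$ be an ideal.
\begin{enumerate}
\item If $R$ is a complete, normal, local domain and $B$ is a balanced big
Cohen--Macaulay $R$-algebra, then $IB\cap R\subset I^C$.
\item If $R$ is excellent and normal of characteristic $p$, or is a normal affine
$\C$-algebra, then the tight closure $I^*$ is contained in $I^C$.
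\end{enumerate}
\end{thm}

Proof. (1) We first show that $R[t]\to B[t]$ satisfies going-down, for any finite
set of variables $t$. Let $R$ be finite over a complete regular local subring
$R_0$. Then $B$ is flat over $R_0$ \cite[6.7]{HH92}. Localize $B[t]$ at a prime, and
$R[t]$, $R_0[t]$ at its contractions. We get local maps $R_0'\to R'\to B'$. The
rings $R_0'$ and $R'$ have the same dimension $d$, and the maximal ideal of $R_0'$
generates an ideal primary to that of $R'$. So, for local cohomology at these
maximal ideals, faithful flatness gives
$$
H^d(R')\otimes_{R'}B'=H^d(R'_0)\otimes_{R_0'}B'\neq0.
$$

We now argue as in Hochster's theory of solid algebras \cite{Hoc}. The completion
$\widehat{R'}$ is a domain, since $R'$ is excellent and normal. Its canonical module
is thus isomorphic to an ideal. By Matlis duality there is a nonzero $R'$-linear map
$\theta:B'\to\widehat{R'}$. Composing with a multiplication, we may assume that
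$c=\theta(1)\neq0$.

Let $\fq\subset R'$ be prime and $h\in\fq B'\cap R'$. Then
$ch^m\in\fq^m\widehat{R'}$ for all $m$. So $h$ is integral over $\fq\widehat{R'}$,
and hence $h\in\fq$. Thus $\spec B'\to\spec R'$ is onto, which is going-down.

Let $g=\sum\psi_if_i$ with $\psi_i\in B$. Over $B$, the equation
$\ell(\psi)=\lambda$ defines a closed linear set that contains the rows and has no
vertical vectors. By going-down and induction, it contains the pull-back of every
$\hat L^i$. Some prime of $B$ lies over the closed point of $\spec R$. So that point
is not in the closed set $\Bad(g)$, and $\Bad(g)=\emptyset$.

(2) In characteristic $p$, tight closure is preserved by passing to the completion
at a maximal ideal, which is a normal domain. Over a complete local domain of
characteristic $p$, every $g\in I^*$ lies in $IB$ for some balanced big
Cohen--Macaulay algebra $B$ \cite[Thm.~11.1]{Hoc}. Now use (1) and the fact that
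$\Bad(g)$ commutes with flat base change.

Over $\C$, the condition $g\in I^*$ means the following \cite{HH99}. There is a model
over a finitely generated subring $\Lambda\subset\C$ such that the containment holds
in all closed fibers over a dense open subset of $\spec\Lambda$. After shrinking,
these fibers are normal, and the finitely many closures used to form $\hat L^r$
commute with passage to fibers \cite[9.9.4, 9.5.3]{EGA}. If $\hat L^r$ had a vertical
vector over $\C$, then by constructibility it would have one in some such closed
fiber. This contradicts the characteristic $p$ case. \qed

\subsection*{Proof of Theorem \ref{main.thm}}{\ }

The first part follows from the count (\ref{count.lem}). For the second, we view a
section of $F$ as a fiberwise linear function on the set of rows, and extend that
function to $\V(E)$. The third part is proved by explicit examples.

\begin{prop}\label{stable.prop}
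If $n$ is sufficient, then $\D^n$ is stable.
\end{prop}

Proof. The set $\Row(\D^n)=L^n$ is linear. Write $Y^n$ and $F^n$ for the scheme and
the sheaf of $\D^n$.

If $n\geq1$, let $Q$ be the sheaf of $N\D^{n-1}$ and set $W_0=\V(Q)$. The diagonal
and $\xi\mapsto(\xi,0,\dots,0)$ give a morphism $W_0\to\V(F^n)$. By
(\ref{standard.say}), $W_0\to\V(E)$ is proper with image $\overline{L^{n-1}}$. The
rest of $L^n$ lies over the finite set of closed points $\Sigma_n$. If $n=0$, take
$W_0=\emptyset$ and $\Sigma_0=X$.

Let $x\in\Sigma_n$. Over the algebraic closure of $k(x)$, the space $L^n_x$ is
spanned by at most $r$ rows of $N\D^{n-1}$, or of $\D$ if $n=0$. So there is a closed
point $y\in Y^n$ over $x$ whose rows fill up $L^n_x$. Let $W_x$ be a linear
complement to the kernel of $\V(F^n)_y\to\V(E)_y$. It is finite over $\V(E)$, with
image $L^n_x$. Take $W=W_0\amalg\coprod_xW_x$. \qed

\begin{prop}\label{select.prop}
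A stable descent problem over $X$ is finitely determined for every class that is
admissible over $X$.
\end{prop}

Proof. The set $L=\Row(\D)$ is closed and linear. Let $\phi\in C^*(Y,F)$ pass the
finite set test. Every $\ell\in L(\Omega)$ lifts to $W$, so $\ell=\xi f$ for some
$\xi\in\V(F)(\Omega)$. Set $\lambda(\ell)=\xi(\phi)$. By the finite set test,
$\lambda$ is well defined and linear on each fiber. Its pull-back to $W$ is in $C^*$,
so $\lambda\in C^*(L)$ by descent.

We prove the following by Noetherian induction on closed subsets $Z\subset X$:
{\it there is a $\psi\in C^*(X,E)$ such that $\lambda(\ell)=\ell(\psi)$ for all
$\ell\in L(\Omega)$ over $Z$.} For $Z=X$ this says that $f(\psi)=\phi$.

Let $Z\neq\emptyset$. The function $x\mapsto\dim L_x$ is upper semicontinuous, since
$L$ is a closed cone. Let $j$ be its minimum on $Z$. It is attained on a nonempty
open set $U\subset Z$; put $Z'=Z\setminus U$. By induction, after subtracting a
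section, we may assume that $\lambda=0$ over $Z'$.

Let $\Gamma\subset\Gr_j(E|_Z)$ be the set of quotients $E\to Q$ with
$\V(Q)\subset L$. It is closed, because the projection of the universal $\V(Q)$ to the
Grassmann bundle is open. The proper map $\Gamma\to Z$ is surjective, and over $U$ it
is bijective on geometric points.

The restriction of $\lambda$ to $\V(Q)|_\Gamma$ is a $C^*$-section of $Q$ over
$\Gamma$. A $C^*$-splitting of $E\to Q$ lifts it to $\tilde\psi\in C^*(\Gamma,E)$.
Consider a point $x\in Z(\Omega)$. If $x\in Z'(\Omega)$, then $\tilde\psi$ vanishes at
all lifts of $x$. Otherwise $x$ lies generically in $U$. It then has a unique lift to
$\Gamma$, at which $\V(Q)$ and $L$ have the same $\Omega$-points.

Hence $\tilde\psi$ descends to a section in $C^*(Z,E)$, and in both cases this section
satisfies $\lambda(\ell)=\ell(\psi)$ over $x$. Finally extend it to $X$. \qed
\medskip

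Stability is preserved by base change, so (\ref{main.thm}.1--2) are proved.

\begin{say}[Proof of (\ref{main.thm}.3)]\label{sharp.say}
Say that a pair $(I,g)$ has {\it level} $n$ if $\hat L^n$ contains a vertical vector
and $\hat L^{n-1}$ does not. In that case, by (\ref{restrict.lem}.1), $g$ restricts to
every scion of height less than $n$ and passes the finite set test there. If such a
scion were finitely determined with surjective structure map, then $g$ would be a
$C^*$-combination of the generators. This contradicts (\ref{cont.cor}).

Adding variables or zero generators does not change the level. So it suffices to find,
for each $n\geq1$, a pair of level $n$ with $r=d=n$, and a pair of level $n$ in a
polynomial ring with $r=d=n+1$.
\medskip

{\it Step 1: Normal crossings.} Let $X=(t_0t_1\cdots t_n=0)\subset\A^{n+1}$ and
$m_i=\prod_{j\neq i}t_j$. Set
$$
f_i=m_0t_2\cdots t_i+m_i\quad(1\leq i\leq n),\qquad g=m_0t_2\cdots t_n,
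$$
where an empty product is 1. Let $e_1,\dots,e_n$ be the coordinate vectors of $\V(E)$
and let $e_0$ be the vertical vector. Define
$$
v_{n-1}=e_n+e_0,\qquad v_a=e_{a+1}+t_{a+2}v_{a+1}\quad(0\leq a\leq n-2).
$$
The rows of $(f,g)$ are the multiples of $m_0v_0+\sum_{i\geq1}m_ie_i$. Put
$Z_a=(t_0=\dots=t_a=0)$.

At the generic point of $(t_i=0)$ the row is a nonzero multiple of $e_i$ if $i\geq1$,
and of $v_0$ if $i=0$. So $e_i\in\hat L^1$ along $(t_i=0)$ for $i\geq1$. Suppose that
$v_a\in\hat L^a$ at the generic point of $Z_a$. Then $\hat L^{a+1}$ contains
$v_a-e_{a+1}$ along $Z_{a+1}$. For $a\leq n-2$ this gives $v_{a+1}\in\hat L^{a+1}$ at
the generic point of $Z_{a+1}$. For $a=n-1$ it gives $e_0\in\hat L^n$ at the origin.

For the other bound, let $a(x)$ be the largest $a$ with $x\in Z_a$, and $a(x)=-1$ if
there is none. For $0\leq h\leq n-1$ let $M^h_x$ be spanned by the $e_i$ with $i\geq1$
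and $t_i(x)=0$, together with $v_{a(x)}$ in case $0\leq a(x)\leq h$. The coefficient of
$e_{a+1}$ in $v_a$ is 1, and $t_{a(x)+1}(x)\neq0$. So $M^h$ has no vertical vectors. Also
$\hat L^0\subset M^0$.

We claim that $\overline{M^h}\subset M^{h+1}$ for $h\leq n-2$. Fix a stratum of $X$,
given by the set of vanishing coordinates, and let $a$ be the value of $a(x)$ on it. The
listed generators of $M^h$ stay linearly independent on the closure of the stratum. So
it is enough to check that they lie in $M^{h+1}_{x'}$ at each point $x'$ of this closure.
This is clear for the $e_i$, and for $v_a$ if $a(x')=a$. If $a(x')=a+1$, use
$v_a=e_{a+1}+t_{a+2}v_{a+1}$. If $a(x')\geq a+2$, then $v_a(x')=e_{a+1}$. This proves the
claim.

It follows that $\hat L^{n-1}\subset M^{n-1}$, so the pair has level $n$.
\medskip

{\it Step 2: Polynomial rings.} We adapt Hochster's example $(x^2,y^2,xyz^2)$; see
\cite{EH,FK}. In $k[t_0,\dots,t_n,y]$ put $x=t_0\cdots t_n$, and take
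$$
I'=(x^2,\ y^2,\ xyf_1,\dots,xyf_n),\qquad g'=xyg.
$$
Here $r=d=n+2$, and $(x=y=0)$ is the scheme $X$ of Step 1. Off $X$, the rows form a line
bundle without vertical vectors, which is closed there and so never changes.

Since $x,y$ is a regular sequence, the blow-up of $(x,y)$ has a whole projective line over
each point of $X$. So, over $X$, the closure of the set of rows consists of all vectors
$(u^2,v^2,uvf,uvg)$ with $u,v$ arbitrary. Their span is $\A^2\times\hat L^0$. By induction,
the $(i+1)$-st set attached to $(I',g')$ equals $\A^2\times\hat L^i$ over $X$. Hence
$(I',g')$ has level $n+1$.

Finally, the same computation shows that the pair $\bigl((x^2,y^2),xy\bigr)$ in $k[x,y]$
has level 1. \qed
\end{say}

\end{document}
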